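\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FL}{\mathcal{F}\ell}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\n}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the wellposedness of the KdV equation\\
for pseudomeasures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give an elementary proof of the theorem of Kappeler and
Molnar that the periodic KdV equation is globally wellposed, for the weak*
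topology, in the Fourier Lebesgue spaces $\FL_0^{s,\infty}$ with
$-1/2<s\le 0$. The case $s=0$ is that of pseudomeasures. The main point is that
each Fourier coefficient of a solution is controlled by one Floquet multiplier
of the Hill operator at a complex energy. Neither eigenvalue asymptotics nor
Birkhoff coordinates are needed. The resulting bound is uniform in time and
polynomial in the norm of the initial data.
\end{abstract}

\section{Introduction}

This paper is concerned with real valued periodic solutions of the
Korteweg--de Vries equation
\begin{equation}\label{kdv}
  \partial_t u=-\partial_x^3u+6u\partial_xu,
  \qquad x\in\T=\R/\Z,\quad t\in\R.
\end{equation}
Bourgain \cite{Bo} solved \eqref{kdv} globally in time when the initial datum
is a small measure. Kappeler and Molnar \cite{KM} extended this to
pseudomeasures of any size, and our aim is to give a short proof of their
result.

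Write $q_n$, $n\in\Z$, for the Fourier coefficients of a distribution $q$ on
$\T$. The spaces $\FL_0^{s,\infty}$ and $H_0^{-1}$ consist of the real
distributions with $q_0=0$ for which, respectively,
\[
  \n{q}_{s,\infty}:=\sup_{n\ne0}\abs{n}^s\abs{q_n}<\infty,
  \qquad
  \n{q}_{-1}:=\Big(\sum_{n\ne0}\frac{\abs{q_n}^2}{(2\pi n)^2}\Big)^{1/2}<\infty.
\]
These norms are equivalent to the ones used in \cite{KM}. If $s>-1/2$, then
$\sum_{n\neq0}\abs{n}^{-2-2s}$ converges, so that
\begin{equation}\label{embedding}
  \n{q}_{-1}\le c_s\n{q}_{s,\infty}.
\end{equation}
As in \cite{KM}, solutions with rough data are defined by the following theorem
of Kappeler and Topalov \cite{KT}, of which Killip and Vi\c{s}an \cite{KV} gave
a second proof. \emph{The map which assigns to a smooth real function $q$ of
mean zero the global smooth solution $t\mapsto\Sc(t,q)$ of \eqref{kdv} with
$\Sc(0,q)=q$ extends, for every $T>0$, to a continuous map}
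\begin{equation}\label{flow}
  \Sc\colon H_0^{-1}\to C([-T,T],H_0^{-1}).
\end{equation}
Let $\tau_{w*}$ be the weak* topology of $\FL_0^{s,\infty}$, which is described
in Appendix~\ref{app:weak}.

\begin{thm}\label{thm:wp}
Let $-1/2<s\le0$ and $q\in\FL_0^{s,\infty}$. Then $t\mapsto\Sc(t,q)$ is a
$\tau_{w*}$-continuous curve in $\FL_0^{s,\infty}$, and
\begin{equation}\label{bound}
  \sup_{t\in\R}\n{\Sc(t,q)}_{s,\infty}
  \le C_s\,(1+\n{q}_{s,\infty})^5\,\n{q}_{s,\infty},
\end{equation}
where $C_s$ depends only on $s$.
\end{thm}

\begin{thm}\label{thm:cont}
Let $-1/2<s\le0$ and let $V\subset\FL_0^{s,\infty}$ be norm bounded. Then the
set $W=\{\Sc(t,q):t\in\R,\ q\in V\}$ is norm bounded as well, and
\[
  \Sc\colon(V,\tau_{w*})\to C([-T,T],(W,\tau_{w*}))
\]
is continuous for every $T>0$. In particular, if $V$ is invariant under the
flow, this holds with $W=V$.
\end{thm}

\begin{rem}
These statements contain the two wellposedness theorems on $\FL_0^{s,\infty}$ of
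\cite{KM}. There the left side of \eqref{bound} is only asserted to be finite,
and $V$ is assumed to be invariant. The other results of \cite{KM}, such as
those on gap lengths, the Birkhoff map and the Wiener algebra, are neither used
nor reproved here.
\end{rem}

\emph{Method of proof.}
Both theorems follow from an a priori estimate for smooth potentials,
Theorem~\ref{thm:spec}. Using the ground state of $-\partial_x^2+q$, with
eigenvalue $\lambda_0$, we write $q=r'+r^2+\lambda_0$. The $L^2$-norm of $r$ is
conserved and bounds all Fourier coefficients of $r^2$, so it remains to bound
those of $r$. A Floquet solution at the energy $\lambda_0+k^2$, where
$\operatorname{Im}k>0$, yields a periodic function $w$ with
\[
  w'+2\ii kw=r(1-w^2),\qquad \abs{w}<1,
\]
and the integral of $\abs{w}^2/(1-\abs{w}^2)$ is conserved. For
$k=\pi(\ii K-n)$, with $K$ depending only on the $L^2$-norm of $r$, this
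integral is comparable to
\[
  \sum_{j\in\Z}\frac{\abs{r_j}^2}{K^2+(j-n)^2},
\]
which controls $r_n$. The comparison has no additive error and its constants
are absolute, so no bootstrap argument is required. The result \eqref{flow}
plays no role in this estimate. It is used afterwards, to pass to rough data
and to obtain continuity.

\medskip

\emph{Related results.}
The idea of deriving a pseudomeasure bound from the conservation of the
spectrum is due to Bourgain \cite{Bo}. In \cite{KM} the bound is obtained from
a characterization of $\FL_0^{s,\infty}$ by gap lengths. This rests on a
Lyapunov--Schmidt reduction, on the inversion of an adapted Fourier coefficient
map in spaces with modified weights, and on the corresponding theory in
$\FL_0^{s,p}$ for $p<\infty$. The three lemmas of Section~\ref{s:spec} replace
all of these steps.

Our ingredients have the following sources. The substitution $q=r'+r^2$ is
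Miura's \cite{Mi}. Its periodic version was studied by Korotyaev \cite{Ko} and
by Kappeler and Topalov \cite{KTr}, and Lemma~\ref{lem:miura} is a standard
part of that theory. Conserved quantities at non-real or negative spectral
parameters were used to control Sobolev norms by Koch and Tataru \cite{KoT} and
by Killip, Vi\c{s}an, and Zhang \cite{KVZ}. From Oh and Wang \cite{OW} we take
the idea of recovering Fourier Lebesgue norms from $H^{-1}$-norms shifted in
frequency; see also \cite{HKVZ}. By expanding a perturbation determinant, they
bound solutions of mKdV in $\FL^{\sigma,p}$ for $2\le p<\infty$ and
$0\le\sigma<1-1/p$, whereas for $r$ we need $p=\infty$ and $1/2<\sigma\le1$.
Closest to Lemma~\ref{lem:compare} is the work of Bessonov and Denisov
\cite{BD} on the defocusing NLS equation on the line. Using Szeg\H{o} theory
for canonical systems, they compare a conserved quantity with the
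$H^{-1}$-norm, with constants depending only on the $L^2$-norm. Our lemma is an
elementary periodic counterpart for large $\operatorname{Im}k$. Finally, the
Riccati equation for $w$ is classical in the Weyl theory of Dirac systems. It
appears, together with the density $\abs{w}^2/(1-\abs{w}^2)$ and integer shifts
of the spectral parameter, in the work of Klaus \cite{Kl} on NLS with
non-decaying data. The contribution of the present paper is to combine these
ideas into a direct proof of \eqref{bound}.

\medskip

\emph{Notation.}
Fourier coefficients are normalized by
$f_n=\int_0^1f(x)\mathrm{e}^{-2\pi\ii nx}\dx$. We write $\n{\cdot}_{L^p}$ for
the norm of $L^p(\T,\C)$, and $C_0^\infty$ for the space of smooth real
functions on $\T$ with mean zero. A prime stands for $\partial_x$, and $C$ for
an absolute constant which may change from line to line.

\section{Spectral theory}\label{s:spec}

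For $q\in C_0^\infty$ and $\lambda\in\C$ consider Hill's equation
\begin{equation}\label{hill}
  -y''+qy=\lambda y.
\end{equation}
Its fundamental matrix $Y(x)$ and its discriminant $\Delta$ are given by
\begin{equation}\label{fund}
  Y'=UY,\quad Y(0)=I,\quad
  U=\begin{pmatrix}0&1\\ q-\lambda&0\end{pmatrix},
  \qquad \Delta(\lambda,q)=\tr Y(1).
\end{equation}
The discriminant is conserved by the KdV flow, see Lemma~\ref{lem:lax}. This
section is devoted to the following estimate.

\begin{thm}\label{thm:spec}
Let $q,\tilde q\in C_0^\infty$ satisfy $\Delta(\cdot,q)=\Delta(\cdot,\tilde q)$.
Then for any $-1\le s\le0$,
\begin{equation}\label{spec-bound}
  \n{\tilde q}_{s,\infty}
  \le C(1+\n{q}_{-1})^2\n{q}_{s,\infty}+C(1+\n{q}_{-1})^5\n{q}_{-1}.
\end{equation}
\end{thm}

\subsection{Setup}

Fix $q\in C_0^\infty$. Since $\det Y=1$, the eigenvalues of $Y(1)$, called the
\emph{Floquet multipliers} at $\lambda$, are the roots of
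$\rho^2-\Delta(\lambda,q)\rho+1$. At least one of them satisfies
$0<\abs{\rho}\le1$. A number $\rho$ is a multiplier if and only if \eqref{hill}
has a solution $y\not\equiv0$ with $y(x+1)=\rho y(x)$. In particular, the
lowest eigenvalue $\lambda_0$ of $-\partial_x^2+q$ on $L^2(\T)$ is the smallest
real root of $\Delta(\lambda,q)=2$.

The eigenvalue $\lambda_0$ has an eigenfunction $\psi>0$ with
$\n{\psi}_{L^2}=1$. Indeed, the modulus of a minimizer of the Rayleigh quotient
is again a minimizer. It is therefore a smooth nonnegative solution of
\eqref{hill}, and it cannot vanish, since any zero would be a double one. We
define the smooth, real, periodic function
\[
  r:=\psi'/\psi.
\]

\begin{lem}\label{lem:miura}
One has $q=r'+r^2+\lambda_0$ and $\n{r}_{L^2}^2=-\lambda_0$. Moreover,
\[
  \n{r}_{L^2}\le\n{q}_{-1}(1+4\n{q}_{-1}).
\]
\end{lem}

\begin{proof}
We have $r'+r^2=\psi''/\psi=q-\lambda_0$, and integration over $\T$ gives
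$\n{r}_{L^2}^2=-\lambda_0$. Let $Q$ be the primitive of $q$ with mean zero. Put
$h=\n{Q}_{L^2}=\n{q}_{-1}$, $X=\n{\psi'}_{L^2}$, and
$M=\n{\psi}_{L^\infty}\ge1$. Then
\[
  0\ge\lambda_0=X^2-2\int_0^1Q\psi\psi'\dx\ge X^2-2hMX\ge-h^2M^2.
\]
Hence $X\le2hM$ and $\n{r}_{L^2}\le hM$. As $\psi^2$ takes the value $1$
somewhere, $M^2\le1+2\n{\psi\psi'}_{L^1}\le1+2X\le1+4hM$. Dividing by $M\ge1$
yields $M\le1+4h$.
\end{proof}

\subsection{Reduction}

We first reduce \eqref{hill} to a Riccati equation in the unit disc.

\begin{lem}\label{lem:riccati}
Let $k\in\C$ with $\kappa:=\operatorname{Im}k>0$, and let $\rho$ be a Floquet
multiplier at $\lambda=\lambda_0+k^2$ with $\abs{\rho}\le1$. Then there is a
smooth function $w\colon\T\to\C$ such that
\begin{equation}\label{riccati}
  w'+2\ii kw=r(1-w^2),\qquad\abs{w}<1,
\end{equation}
and
\begin{equation}\label{energy}
  E(w):=\int_0^1\frac{\abs{w}^2}{1-\abs{w}^2}\dx
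  =-\frac{\log\abs{\rho}}{2\kappa}-\frac12.
\end{equation}
\end{lem}

\begin{proof}
Let $y\not\equiv0$ solve \eqref{hill} with $y(x+1)=\rho y(x)$, and put
$z=y'-ry$. By Lemma~\ref{lem:miura}, $y''=(r'+r^2-k^2)y$, so that $y'=ry+z$ and
$z'=-rz-k^2y$. Thus $f=\ii ky+z$ and $g=\ii ky-z$ solve
\begin{equation}\label{dirac}
  f'=\ii kf+rg,\qquad g'=-\ii kg+rf.
\end{equation}
Both functions are multiplied by $\rho$ under $x\mapsto x+1$. They have no
common zero, because $y$ and $y'$ have none. Since $r$ is real,
$D=\abs{f}^2-\abs{g}^2$ satisfies
\[
  D'=-2\kappa(\abs{f}^2+\abs{g}^2)<0.
\]
Hence $(1-\abs{\rho}^2)D(x)=D(x)-D(x+1)>0$ for all $x$, and $\abs{\rho}\le1$
forces $D>0$. Therefore $w=g/f$ is smooth and periodic with $\abs{w}<1$, and
\eqref{dirac} gives \eqref{riccati}. Finally,
\[
  -2\log\abs{\rho}=-\int_0^1\frac{D'}{D}\dx
  =2\kappa\int_0^1\frac{1+\abs{w}^2}{1-\abs{w}^2}\dx
  =2\kappa\,(1+2E(w)).\qedhere
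\]
\end{proof}

Next we compare $w$ with the solution of the linearized equation.

\begin{lem}\label{lem:compare}
Let $n\in\Z$, $K=1+2\n{r}_{L^2}^2$, and $k=\pi(\ii K-n)$. Denote by $R$ the
inverse of $\partial_x+2\ii k$ on periodic functions. Then any smooth periodic
$w$ satisfying \eqref{riccati} obeys
\[
  \tfrac12\n{Rr}_{L^2}^2\le E(w)\le2\n{Rr}_{L^2}^2.
\]
\end{lem}

\begin{proof}
The operator $R$ multiplies the $j$th Fourier coefficient by
\begin{equation}\label{symbol}
  m_j=\frac{1}{2\pi(\ii(j-n)-K)}.
\end{equation}
Comparing with an integral and using $K\ge1$, we find
\begin{equation}\label{sum}
  \sum_{j\in\Z}\frac1{K^2+(j-n)^2}\le\frac1{K^2}+\frac\pi K\le\frac{\pi^2}{2K}.
\end{equation}
So $\mu:=(\sum_j\abs{m_j}^2)^{1/2}\le(8K)^{-1/2}$, and $\mu\n{r}_{L^2}\le1/4$
by the choice of $K$. The Cauchy--Schwarz inequality, Parseval's identity, and
$\abs{v_j}\le\n{v}_{L^1}$ show that
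\[
  \n{Rv}_{L^\infty}\le\mu\n{v}_{L^2},\qquad\n{Rv}_{L^2}\le\mu\n{v}_{L^1}.
\]
Now $w=R(r(1-w^2))$ and $\abs{1-w^2}\le2$, so the first of these bounds gives
$\n{w}_{L^\infty}\le1/2$. The second one then gives
\[
  \n{w-Rr}_{L^2}=\n{R(rw^2)}_{L^2}
  \le\mu\n{r}_{L^2}\n{w}_{L^\infty}\n{w}_{L^2}\le\tfrac18\n{w}_{L^2}.
\]
Consequently
\[
  \tfrac89\n{Rr}_{L^2}\le\n{w}_{L^2}\le\tfrac87\n{Rr}_{L^2},
  \qquad
  \n{w}_{L^2}^2\le E(w)\le\tfrac43\n{w}_{L^2}^2,
\]
and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spec}}

Let $r$ and $\tilde r$ be the functions associated with $q$ and $\tilde q$. The
two potentials have the same $\lambda_0$ and the same Floquet multipliers. By
Lemma~\ref{lem:miura}, $\n{r}_{L^2}=\n{\tilde r}_{L^2}=:a$. Fix $n\ne0$ and put
$K=1+2a^2$ and $k=\pi(\ii K-n)$. Applying Lemma~\ref{lem:riccati} to $q$ and
$\tilde q$ with the same $\rho$, we obtain $w$ and $\tilde w$ with
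$E(w)=E(\tilde w)$. Lemma~\ref{lem:compare} then yields
$\n{R\tilde r}_{L^2}^2\le4\n{Rr}_{L^2}^2$. We keep only the $n$th Fourier mode
on the left and use \eqref{symbol} to get
\begin{equation}\label{key}
  \abs{\tilde r_n}^2\le4K^2\sum_{j\in\Z}\frac{\abs{r_j}^2}{K^2+(j-n)^2}.
\end{equation}

It remains to express this in terms of the potentials. The Fourier coefficients
of $r^2$ and $\tilde r^2$ are bounded by $a^2$, so by Lemma~\ref{lem:miura}
\begin{equation}\label{q-r}
  \abs{q_j-2\pi\ii jr_j}\le a^2,\qquad
  \abs{\tilde q_j-2\pi\ii j\tilde r_j}\le a^2,\qquad j\ne0.
\end{equation}
Put $A=\n{q}_{s,\infty}$. Since $-1\le s\le0$, for $\abs{j}\ge\abs{n}/2$ we have
\[
  \abs{r_j}\le\frac{A+a^2}{2\pi\abs{j}^{1+s}}\le\frac{A+a^2}{\pi\abs{n}^{1+s}},
\]
and we sum these terms of \eqref{key} by \eqref{sum}. For $\abs{j}<\abs{n}/2$
we use $\abs{j-n}>\abs{n}/2$ and $\sum_j\abs{r_j}^2=a^2$. The result is
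\[
  \abs{\tilde r_n}^2
  \le\frac{2K(A+a^2)^2}{\abs{n}^{2+2s}}+\frac{16K^2a^2}{n^2}.
\]
Using $s\le0$ once more, together with \eqref{q-r} and $K\le2(1+a)^2$, we
arrive at
\begin{align*}
  \abs{n}^s\abs{\tilde q_n}
  \le2\pi\abs{n}^{1+s}\abs{\tilde r_n}+a^2
  &\le2\pi\sqrt{2K}\,(A+a^2)+8\pi Ka+a^2\\
  &\le C(1+a)A+C(1+a)^2a.
\end{align*}
By Lemma~\ref{lem:miura}, $a\le4\n{q}_{-1}(1+\n{q}_{-1})$ and
$1+a\le4(1+\n{q}_{-1})^2$. This proves \eqref{spec-bound}.\qed

\section{Proofs of Theorems~\ref{thm:wp} and~\ref{thm:cont}}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
The partial sums $q^{(N)}=\sum_{\abs{n}\le N}q_n\mathrm{e}^{2\pi\ii nx}$ belong
to $C_0^\infty$, converge to $q$ in $H_0^{-1}$, and satisfy
$\n{q^{(N)}}_{s,\infty}\le\n{q}_{s,\infty}$. By Lemma~\ref{lem:lax},
Theorem~\ref{thm:spec} applies to the pair $q^{(N)}$, $\Sc(t,q^{(N)})$. In view
of \eqref{embedding} it gives
\[
  \abs{n}^s\abs{\Sc(t,q^{(N)})_n}\le C_s(1+\n{q}_{s,\infty})^5\n{q}_{s,\infty},
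  \qquad n\ne0,\quad t\in\R.
\]
For fixed $n$ and $t$, \eqref{flow} implies that
$\Sc(t,q^{(N)})_n\to\Sc(t,q)_n$ as $N\to\infty$. This proves \eqref{bound}. The
curve $t\mapsto\Sc(t,q)$ is thus bounded in $\FL_0^{s,\infty}$ and continuous
in $H_0^{-1}$. By Lemma~\ref{lem:weak} it is $\tau_{w*}$-continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
The set $W$ is norm bounded by \eqref{bound}. By Lemma~\ref{lem:weak}, the
topologies of $(V,\tau_{w*})$ and $C([-T,T],(W,\tau_{w*}))$ are therefore those
inherited from $H_0^{-1}$ and $C([-T,T],H_0^{-1})$. The claim now follows from
\eqref{flow}.
\end{proof}

\appendix

\section{Conservation of the discriminant}

The following fact is classical, cf.\ \cite{La}. We include the usual proof.

\begin{lem}\label{lem:lax}
If $u$ is a smooth solution of \eqref{kdv}, then $\Delta(\lambda,u(t))$ is
independent of $t$ for every $\lambda\in\C$.
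\end{lem}

\begin{proof}
Let $U$ and $Y$ be given by \eqref{fund} with $q=u(t)$, and put
\[
  B=\begin{pmatrix}
      -u_x&2u+4\lambda\\ (2u+4\lambda)(u-\lambda)-u_{xx}&u_x
    \end{pmatrix}.
\]
Multiplying out, one finds
\[
  U_t-B_x+UB-BU=\begin{pmatrix}0&0\\ u_t+u_{xxx}-6uu_x&0\end{pmatrix}=0.
\]
Hence, for fixed $t$, the matrix $Z=Y_t-BY$ solves $Z'=UZ$ with $Z(0)=-B(0)$,
and so $Z(x)=-Y(x)B(0)$. As $B(1)=B(0)$, it follows that
$Y_t(1)=B(0)Y(1)-Y(1)B(0)$, which has trace zero.
\end{proof}

\section{The weak* topology}\label{app:weak}

The topology $\tau_{w*}=\sigma(\FL_0^{s,\infty},\FL_0^{-s,1})$ is generated by
the seminorms $v\mapsto\abs{\langle v,\varphi\rangle}$. Here
$\langle v,\varphi\rangle=\sum_{n\ne0}v_n\overline{\varphi_n}$, and $\varphi$
runs through the real functions of mean zero with
$\sum_{n\ne0}\abs{n}^{-s}\abs{\varphi_n}<\infty$. Spaces of weak* continuous
curves carry the topology of uniform convergence in each of these seminorms.

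\begin{lem}\label{lem:weak}
Let $-1/2<s\le0$ and let $W\subset\FL_0^{s,\infty}$ be norm bounded. Then the
weak* seminorms and the norm $\n{\cdot}_{-1}$ define the same uniform structure
on $W$. In particular, they define the same topology on $W$ and on
$C([-T,T],W)$.
\end{lem}

\begin{proof}
There is $M$ such that $\abs{v_n}\le M\abs{n}^{-s}$, $n\neq0$, for every
difference $v$ of two elements of $W$. The series defining
$\langle v,\varphi\rangle$ and $\n{v}_{-1}^2$ thus have the summable majorants
$M\abs{n}^{-s}\abs{\varphi_n}$ and $M^2\abs{n}^{-2-2s}$, which do not depend on
$v$. Hence each of the two sums is below any given bound once a suitable finite
set of coefficients $v_n$ is small enough. Conversely, for each $n\neq0$,
\[
  \abs{v_n}\le\abs{\langle v,\cos2\pi nx\rangle}+\abs{\langle v,\sin2\pi nx\rangle},
  \qquad
  \abs{v_n}\le2\pi\abs{n}\,\n{v}_{-1}.
\]
So both uniform structures coincide on $W$ with the one defined by the
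seminorms $v\mapsto\abs{v_n}$.
\end{proof}

\end{document}
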